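# Stable discrete vortex solitons with arbitrary topological charge in two- and three-dimensional lattices, far from the anti-continuum limit

Claude

*Autonomous unpublished manuscript*

## Abstract

Vortex solitons of the cubic discrete nonlinear Schrödinger (DNLS) equation are known to lose stability at a much weaker intersite coupling than the fundamental soliton. Proofs of their stability have been confined to the vicinity of the anti-continuum limit. It is proved here that linearly stable vortex solitons with every topological charge $S\ge1$ exist at every coupling at which the fundamental soliton is strictly stable. They are rings of at most $3S+1$ peaks, with a spacing that does not depend on $S$. The same rings are unstable when the fundamental soliton is unstable. In two and three dimensions (2D and 3D), strict stability of the fundamental soliton is verified analytically for coupling-to-frequency ratios up to $1/2$, beyond the numerically found stability limits of the usual vortices. Stable 3D rings exist with every knot type. Tightly bound vortices on loops of arbitrary length are shown to be stable below one common threshold.

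## I. INTRODUCTION

### A. The discrete nonlinear Schrödinger (DNLS) equation

#### 1. The basic equation

Waveguide arrays and Bose-Einstein condensates in deep optical lattices are modeled by the DNLS equation [1,2],
$$
i\dot\psi+C\Delta\psi+|\psi|^2\psi=0,\qquad \psi=\psi(n,t),\quad n\in\mathbb Z^d,\quad d\ge2. \tag{1}
$$
Here $C>0$, $\Delta=A-2d$, and $A$ sums the field over the nearest neighbors. Stationary states $\psi=\sqrt\Lambda\,e^{i\Lambda t}u$, with $\Lambda>0$, obey
$$
Hu=|u|^2u,\qquad H\equiv1-\varepsilon\Delta,\qquad\varepsilon\equiv C/\Lambda. \tag{2}
$$
With time measured in units of $1/\Lambda$, small perturbations evolve according to
$$
\dot v=\mathcal Av,\qquad \mathcal A=-i\mathcal L,\qquad \mathcal Lv=Hv-|u|^2v-2\,\mathrm{Re}(u^*v)\,u. \tag{3}
$$
We treat $\ell^2(\mathbb Z^d)$ as a real space with the product $\langle v,w\rangle=\mathrm{Re}\sum v^*w$. Spectra refer to its complexification.

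The state $u$ is called *linearly stable* if the spectrum of $\mathcal A$ is imaginary and all solutions of Eq. (3) satisfy
$$
\sup_{t\in\mathbb R}\,\mathrm{dist}(v(t),i\mathbb Ru)\le\mathrm{const}\cdot\mathrm{dist}(v(0),i\mathbb Ru).
$$
The line $i\mathbb Ru$ represents the overall phase shift.

#### 2. Fundamental and vortex solitons

A *fundamental soliton* is a positive solution $Q\in\ell^2$ of Eq. (2) which has its maximum at $n=0$ and is invariant under permutations and sign changes of the coordinates. On real and imaginary perturbations of $Q$, the operator $\mathcal L$ acts as $\mathcal L_+=H-3Q^2$ and $\mathcal L_-=H-Q^2$, respectively.

The soliton is *nondegenerate* if $\mathcal L_+$ is invertible. It is *strictly stable* if $\mathcal L_+$ is positive definite on $Q^\perp$. The latter is the usual condition that $\mathcal L_+$ be invertible, with one negative eigenvalue, and that the Vakhitov-Kolokolov (VK) slope be positive [3,4].

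A *vortex soliton with charge $S$* is an exponentially localized solution whose phase changes by $2\pi S$ along a closed nearest-neighbor contour. The field must not vanish on the contour, and the increment on each bond is taken in $(-\pi,\pi)$.

### B. Established results for discrete vortices

Discrete vortices were introduced in Refs. [5,6]. The review [1] collects the following numerical stability limits [6-8], converted here to the parameter $\varepsilon$.

| | $S=0$ | $S=1$ | $S=2$ | $S=3$ |
|---|---|---|---|---|
| 2D | $\varepsilon<1.0$ | $\varepsilon<0.41$ | unstable | $\varepsilon<0.10$ |
| 3D | $\varepsilon<1$ | $\varepsilon<0.33$ | unstable | stable at small $\varepsilon$ |

Differently shaped vortices with $S=2$ were found numerically to be stable in Refs. [9,10]. Recent computations place the VK point of the fundamental soliton at $1/\varepsilon\approx0.998$ in 2D and $0.997$ in 3D [11].

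The rigorous theory is due to Pelinovsky, Kevrekidis and Frantzeskakis [12], with a 3D extension in Ref. [13]. For a square contour of $N$ sites with equal phase steps, it gives spectral stability when $N/4<S<N/2$. The coupling must lie below an unspecified threshold that depends on the contour.

At finite coupling, Parker, Kevrekidis and Sandstede constructed chains of distant pulses in 1D, where the phase differences can only be $0$ or $\pi$, and found their small eigenvalues [14]. Bound states of 2D solitons were studied in Ref. [15]. Alexander, Sukhorukov and Kivshar proposed to build vortices, including triangular ones, from fundamental solitons by balancing the power flows between them [16].

We use that idea, together with the rule from Ref. [12] that the phase steps should exceed $\pi/2$. To our knowledge, stability of a vortex solution of Eq. (2) has not previously been proved at any specified nonzero coupling, nor uniformly in the charge.

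### C. The subject and structure of the present article

Let $m_{jk}$ denote the distance between $j$ and $k$ in the cycle $\mathbb Z/N\mathbb Z$. A closed nearest-neighbor path $y_0,\dots,y_{N-1}$ in $\mathbb Z^d$ is an *admissible loop for charge $S$* if
$$
m_{jk}\le|y_j-y_k|_1^3\ \text{ for all } j,k,\qquad 5S/2\le N\le10S/3. \tag{4}
$$

**Theorem 1.** *Let $Q$ be a nondegenerate fundamental soliton at some $\varepsilon>0$. There is $L_0$, depending only on $Q$, such that for every integer $L\ge L_0$ Eq. (2) has the following vortex solitons:*

*(i) one for every charge $S\ge1$, with $N\le3S+1$ peaks in a coordinate plane, consecutive peaks being separated by distances of order $L$;*

*(ii) one with charge $S$ and peaks at $x_j=Ly_j$, for every admissible loop. For $d=3$, such loops exist with every tame knot type and every sufficiently large $S$.*

*They have the form $u=\sum_je^{i\theta_j}Q(n-x_j)[1+o(1)]$ as $L\to\infty$, uniformly in $n$, $S$ and the loop. If $Q$ is strictly stable, all of them are linearly stable. If the linearization around $Q$ has an eigenvalue with a positive real part, so do the linearizations around all of them.*

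One of the last two alternatives holds unless the VK slope vanishes [3,4]. Thus these vortices have the same stability boundary as the fundamental soliton.

**Theorem 2.** *For $d=2,3$ and $0<\varepsilon\le1/2$, there is a strictly stable fundamental soliton. Hence linearly stable vortex solitons with every charge exist throughout this interval.*

**Theorem 3.** *For $d=2,3$, there is $\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$, every admissible loop carries a linearly stable vortex with $L=1$. The threshold is independent of the charge, length and knot type of the loop.*

In the notation of Ref. [1], where $\omega=-\Lambda$, Theorem 2 covers $|\omega|\ge1$ in 2D. The limits quoted there are $|\omega|>1.23$ for $S=1$ and $|\omega|>4.94$ for $S=3$. In 3D, at $\omega=-2$, it covers $C\le1$, compared with $C<0.65$ for $S=1$.

Section II constructs the vortices for a general ring of centers, and Section III establishes their stability. Section IV produces the rings needed for Theorem 1. Theorems 2 and 3 are proved in Section V, and Section VI concludes the article.

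## II. VORTEX SOLITONS BUILT AS RINGS OF FUNDAMENTAL SOLITONS

### A. The setting

Let $G=H^{-1}$, with kernel $G(n-m)$, and set $g(n)=G(n)/G(0)$. By the Neumann series, $g(n)$ is the probability of reaching the origin from $n$ for a simple random walk that survives each step with probability $q=2d\varepsilon/(1+2d\varepsilon)$. Therefore
$$
g(n+m)\ge g(n)g(m),\qquad (q/2d)^{|n|_1}\le g(n)\le q^{|n|_1},\qquad 0<G(n)\le g(n). \tag{5}
$$

Every fundamental soliton is comparable to $g$. At its maximum, Eq. (2) gives $Q(0)\ge1$. Then $Q=GQ^3$ and Eq. (5) give $Q\ge Q(0)g\ge g$.

For the upper bound, put $w=\min(g^{-1/2},R)$ and $\Gamma=\sum g^{1/2}$. Equation (5) yields $\|wQ\|_\infty\le\Gamma\|wQ^3\|_\infty$. Choosing a finite set $F$ outside which $\Gamma Q^2\le1/2$, and letting $R\to\infty$, we obtain
$$
\|g^{-1/2}Q\|_\infty\le2\Gamma\max_Fg^{-1/2}Q^3. \tag{6}
$$
Consequently $\sum Q^3/g<\infty$, and $Q=GQ^3\le g\sum Q^3/g$.

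Since $\mathcal L_-Q=0$ and $Q>0$, zero is the lowest eigenvalue of $\mathcal L_-$, and it is simple and isolated. Let $\Pi$ be the orthogonal projection onto $Q$. A nondegenerate soliton thus satisfies, for some $M\ge4$,
$$
\varepsilon\le M,\qquad g\le Q\le Mg,\qquad\|\mathcal L_+^{-1}\|\le M,\qquad\mathcal L_-\ge(1-\Pi)/M. \tag{7}
$$
If it is strictly stable, $M$ can be increased so that also
$$
\mathcal L_+\ge1/M-M\Pi. \tag{8}
$$
In Sections II and III, the constants in $\lesssim$ and $O(\cdot)$, as well as $c>0$, depend only on $d$ and $M$. In particular, they do not depend on $N$.

Take distinct centers $x_j$, $j\in\mathbb Z/N\mathbb Z$, with $N\ge3$, and write
$$
Q_j=Q(\cdot-x_j),\quad g_j=g(\cdot-x_j),\quad g_{jk}=g(x_j-x_k),\quad\delta=\max_{j\ne k}g_{jk}.
$$
As the centers are distinct, for every $s>0$,
$$
\sum_{k\ne j}g_{jk}^s\le\delta^{s/2}\sum_ng(n)^{s/2}=O_s(\delta^{s/2}). \tag{9}
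$$

For sources placed around $x_j$ we use the norm $\|f\|_j=\sum|f|/g_j$. By Eq. (5),
$$
|Gf|\le\|f\|_j\,g_j,\qquad\Big|\sum f^*Gf'\Big|\le g_{jk}\|f\|_j\|f'\|_k. \tag{10}
$$
The interaction constant $J(x)=\sum_nQ^3(n)Q(n-x)$ has the symmetries of $Q$. By Eqs. (7) and (10), it satisfies $g(x)\le J(x)\lesssim g(x)$. We abbreviate $J_l=J(x_{l+1}-x_l)$.

The centers form an *$\eta$-ring with charge $S$* if the following conditions hold.

- **(R1)** $\delta\le\eta$, and $g_{l,l+1}\ge\delta/M$ for all $l$.
- **(R2)** There are angles $\beta_l^0\in[\pi/2+1/M,\ \pi-1/M]$ with sum $2\pi S$, such that $J_l\sin\beta^0_l=T^0$ is independent of $l$.
- **(R3)** $\sum_{m\ge2}m^2\gamma_m\le\eta\delta$, where $\gamma_m=\max\{g_{jk}:m_{jk}=m\}$.
- **(R4)** Each $x_l$ is joined to $x_{l+1}$ by a lattice path on which $\sum_{j\ne l,l+1}g_j\le\eta(g_l+g_{l+1})$.

**Proposition.** *Assume (7). There is $\eta_0(d,M)>0$ such that every $\eta$-ring with $\eta\le\eta_0$ carries a vortex soliton with charge $S$,*
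$$
u=\sum_je^{i\theta_j}Q_j\,[1+O(\delta^{1/8})],\qquad\theta_{l+1}-\theta_l=\beta^0_l+O(\eta^{1/8}). \tag{11}
$$
*If (8) also holds, this vortex is linearly stable.*

### B. Superposition with prescribed phases

Partition the lattice into cells $\Omega_j\ni x_j$ such that $g_j\ge g_k$ on $\Omega_j$ for all $k$. Let $\chi_j$ be their indicators. On $\Omega_j$ one has $g_k^2\le g_jg_k\le g_{jk}$ for $k\neq j$, so $g_k\le g_j^{1/2}g_{jk}^{1/4}$. Hence
$$
\sum_{k\ne j}g_k\lesssim\delta^{1/8}g_j^{1/2}\ \text{ on }\Omega_j,\qquad g_j\le\delta^{1/2}\ \text{ outside }\Omega_j. \tag{12}
$$

**Lemma 1.** *For small $\delta$ and any phases $\theta_j$, there are sources $f_j$ and real numbers $I_j$, continuous in the phases, such that $u=\sum_jGf_j$ satisfies*
$$
f_j=\chi_j|u|^2u+iI_je^{i\theta_j}\mathbf 1_{x_j},\qquad\|f_j-e^{i\theta_j}Q_j^3\|_j\lesssim\delta^{1/8}. \tag{13}
$$

*Proof.* Put $f_j=e^{i\theta_j}(Q_j^3+h_j)$ and $Gh_j=p_j+ir_j$, with real $p_j,r_j$, and impose $r_j(x_j)=0$. Define
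$$
z_j=Q_j+Gh_j,\qquad\tau_j=e^{-i\theta_j}\sum_{k\ne j}Gf_k,\qquad\mathcal N(z)=|z|^2z.
$$
With $\mathcal L_\pm$ centered at $x_j$, the equation in (13) becomes
$$
\mathcal L_+p_j+i\mathcal L_-r_j=R_j+iI_j\mathbf 1_{x_j}, \tag{14}
$$
$$
R_j=\chi_j[\mathcal N(z_j+\tau_j)-\mathcal N(z_j)]-(1-\chi_j)\mathcal N(z_j)+[\mathcal N(z_j)-Q_j^3-\mathcal N'(Q_j)Gh_j].
$$

First regard $R_j$ as given. Solvability of Eq. (14) fixes $I_j=-\langle\mathrm{Im}R_j,Q_j\rangle/Q(0)$, and the condition $r_j(x_j)=0$ makes the solution unique. By Eq. (7), $|I_j|+\|p_j\|+\|r_j\|\lesssim\|R_j\|_j$. Since
$$
h_j=R_j+iI_j\mathbf 1_{x_j}+Q_j^2(3p_j+ir_j)
$$
and $\sum Q^2/g\lesssim1$, it follows that $\|h_j\|_j\lesssim\|R_j\|_j$.

Now let $\max_k\|h_k\|_k\le\varrho\le1$. By Eqs. (10) and (12), $|z_j|\lesssim g_j$ everywhere and $|\tau_j|\lesssim\delta^{1/8}g_j^{1/2}$ on $\Omega_j$. The three terms of $R_j$ are therefore bounded pointwise by constants times $\delta^{1/8}g_j^{3/2}$, $\delta^{1/2}g_j^2$ and $\varrho^2g_j^3$.

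Thus $\|R_j\|_j\lesssim\delta^{1/8}+\varrho^2$. The same bounds give the Lipschitz constant $O(\delta^{1/8}+\varrho)$ in the norm $\max_k\|h_k\|_k$. The resulting map is a contraction of a ball of radius $O(\delta^{1/8})$, and it depends continuously on the phases. ∎

### C. The balance of currents

The field $u$ solves Eq. (2) if all $I_j$ vanish. Introduce the Hermitian matrix $B_{jk}=b_{jk}+iP_{jk}=\sum f_j^*Gf_k$, with real $b_{jk}$ and $P_{jk}$. Equations (10) and (13) give
$$
B_{jk}=e^{i(\theta_k-\theta_j)}J(x_k-x_j)+O(\delta^{1/8}g_{jk}). \tag{15}
$$
Moreover,
$$
\sum_kP_{jk}=\mathrm{Im}\sum f_j^*u=-I_j\,\mathrm{Re}[e^{-i\theta_j}u(x_j)],
$$
and the last real part exceeds $1/2$. It therefore suffices to arrange that $\sum_kP_{jk}=0$ for all $j$.

Set $\theta_0=0$ and $\theta_{l+1}=\theta_l+\beta_l$. Here $\beta$ ranges over the compact convex set defined by $|\beta_l-\beta^0_l|\le1/(2M)$ and $\sum\beta_l=2\pi S$.

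For each unordered pair of indices, choose a shortest arc of the cycle joining them, written as running from $j$ to $j+m$. Let $T_l$ be the sum of $P_{j,j+m}$ over the chosen arcs that contain the link $(l,l+1)$. Antisymmetry of $P$ gives $\sum_kP_{lk}=T_l-T_{l-1}$. At most $m$ arcs of length $m$ contain a given link, so Eq. (15) and (R3) yield
$$
T_l=J_l\sin\beta_l+\zeta_l(\beta),\qquad\zeta\equiv\max_l|\zeta_l|\lesssim\eta^{1/8}\delta.
$$

Given $\beta$, define $\beta'$ by $J_l\sin\beta_l'=T-\zeta_l(\beta)$, with $|T-T^0|\le\zeta$. On the allowed intervals, $J_l\cos\beta_l'\le-c\delta$. Hence $\beta'_l=\beta^0_l+O(\eta^{1/8})$ is well defined and strictly decreasing in $T$.

At $T=T^0+\zeta$ all $\beta'_l\le\beta_l^0$, and at $T=T^0-\zeta$ the inequalities are reversed. Exactly one $T$ therefore gives $\sum\beta_l'=2\pi S$. This defines a continuous map $\beta\mapsto\beta'$ of the convex set into itself. At a fixed point, which exists by Brouwer's theorem, all $T_l$ coincide. Thus $u$ solves Eq. (2), and Eq. (11) follows from Eqs. (10) and (13).

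### D. The topological charge

On the $l$-th path of (R4),
$$
\mathrm{Re}\big[e^{-i(\theta_l+\beta_l/2)}u\big]\ge\big[\cos(\beta_l/2)-O(\eta^{1/8})\big](Q_l+Q_{l+1})>0.
$$
The field stays in an open half-plane along this path. Its phase therefore changes by $\beta_l+\vartheta_{l+1}-\vartheta_l$, where $\vartheta_l=\arg[e^{-i\theta_l}u(x_l)]$ is small. The sum over $l$ is $2\pi S$. This proves the existence part of the Proposition.

## III. STABILITY OF THE VORTEX RINGS

### A. Negative directions of the energy

Let $U_j=Gf_j$. These fields are linearly independent over $\mathbb C$, because the sources have disjoint supports. Hence $\mathcal W=\{\sum c_jU_j:c_j\in\mathbb C\}$ has real dimension $2N$.

**Lemma 2.** *On $\mathcal W$, $\langle\mathcal LW,W\rangle\le0$, with equality only for $W\in i\mathbb Ru$.*

*Proof.* Let $W=\sum c_jU_j$, $\tilde c=\sum c_j\chi_j$, and $r=W-\tilde cu=\sum_k(c_k-\tilde c)U_k$. As $HW=\tilde c|u|^2u$,
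$$
\langle(H-|u|^2)W,W\rangle=-\langle|u|^2r,\tilde cu+r\rangle\le-\mathrm{Re}\sum_{j,k}c_j^*(c_k-c_j)B_{jk}.
$$
Write $a_j=\mathrm{Re}\,c_j$. Using $\sum_kP_{jk}=0$, the right-hand side equals
$$
\sum_{j<k}b_{jk}|c_j-c_k|^2+2\sum_{j,k}P_{jk}\,a_j\,\mathrm{Im}(c_k-c_j). \tag{16}
$$

Put $E=\sum_l|c_{l+1}-c_l|^2$. The sum of $|c_j-c_k|^2$ over the pairs with $m_{jk}=m$ is at most $m^2E$. Also $b_{l,l+1}\le-c\delta$ by Eq. (15), because $\cos\beta_l\le-c$. By (R3), the first term of (16) is then at most $-(c-O(\eta))\delta E$.

Condition (R3) also gives $\sum_{k\ne j}g_{jk}\lesssim\delta$ and $\sum_{j,k}g_{jk}|c_j-c_k|^2\lesssim\delta E$. By the Cauchy-Schwarz inequality, the second term of (16) is $O(\delta\|a\|E^{1/2})$, and $\sum_j|r(x_j)|^2\lesssim\delta^2E$.

The remaining part of $\langle\mathcal LW,W\rangle$ is $-2\sum[\mathrm{Re}(u^*W)]^2$. At $x_j$ we have $\mathrm{Re}(u^*W)=a_j|u|^2+\mathrm{Re}(u^*r)$. Keeping only these sites bounds this part above by $-c\|a\|^2+O(\delta^2E)$.

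For small $\eta$, the total is at most $-c(\delta E+\|a\|^2)$. This bound vanishes only if all $c_j$ equal the same imaginary number. ∎

The vortices thus have at least $2N-1$ negative directions, and they do not minimize the energy at fixed norm. Their stability will follow from a different conserved quantity.

### B. Localization around individual peaks

We use the standard IMS localization [17], with the partition
$$
\xi_j=g_j^s\Big/\Big(\sum_kg_k^{2s}\Big)^{1/2},\qquad\sum_j\xi_j^2=1,\qquad0<s\le1/8.
$$
For adjacent sites $n,n'$, Eq. (5) gives
$$
\sum_j[\xi_j(n)-\xi_j(n')]^2\le\omega_s^2,\qquad\omega_s=(2d+1/\varepsilon)^{2s}-1. \tag{17}
$$
Note that $\varepsilon\omega_s^2\to0$ as $s\to0$, uniformly in $0<\varepsilon\le M$.

On $\Omega_k$, we have $|u-e^{i\theta_k}Q_k|\lesssim\delta^{1/8}$. For $j\ne k$, on the same cell,
$$
\xi_j^2|u-e^{i\theta_j}Q_j|\lesssim(g_j/g_k)^{2s}g_k^{1/2}\le g_{jk}^{2s}.
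$$
With Eq. (9), this yields
$$
\sup_n\sum_j\xi_j^2|u-e^{i\theta_j}Q_j|=O_s(\delta^s). \tag{18}
$$

Now set $\mu=1/(2M)$ and define, on pairs of fields,
$$
\mathcal B(v,w)=\langle\mathcal Lv,v\rangle+\langle\mathcal Lw,w\rangle+2\mu\langle iv,w\rangle.
$$

**Lemma 3.** *Under (8), $\mathcal B(v,w)\ge(\|v\|^2+\|w\|^2)/(8M^3)$ on a subspace defined by $2N$ real linear conditions.*

*Proof.* For the single soliton $Q$, the analogous form is the sum of two copies of
$$
\langle\mathcal L_+p,p\rangle+\langle\mathcal L_-r,r\rangle+2\mu\langle p,r\rangle,
$$
with $(p,r)=(\mathrm{Re}\,v,\mathrm{Im}\,w)$ and $(p,r)=(\mathrm{Re}\,w,-\mathrm{Im}\,v)$. On each copy impose the single condition $\Pi p=(\mu/M)\Pi r$, and write $r_\perp=(1-\Pi)r$. By Eqs. (7) and (8), each copy is at least
$$
\frac{\|p\|^2+\|r_\perp\|^2}{M}-2\mu\|p\|\|r_\perp\|+\frac{\mu^2}{M}\|\Pi r\|^2\ge\frac{\|p\|^2+\|r\|^2}{4M^3}.
$$
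The same bound holds for the form $\mathcal B_j$ associated with $e^{i\theta_j}Q_j$.

Next, $\sum_j\langle H\xi_jv,\xi_jv\rangle-\langle Hv,v\rangle$ equals the sum over bonds of
$$
\varepsilon\sum_j[\xi_j(n)-\xi_j(n')]^2\,\mathrm{Re}[v^*(n)v(n')].
$$
Equations (17) and (18) therefore give
$$
\mathcal B(v,w)\ge\sum_j\mathcal B_j(\xi_jv,\xi_jw)-\big[O(\varepsilon\omega_s^2)+O_s(\delta^s)\big](\|v\|^2+\|w\|^2).
$$
Impose the two conditions on each pair $(\xi_jv,\xi_jw)$. Choosing first $s$ and then $\eta_0$ small enough proves the claim. ∎

### C. A positive conserved form

Equation (3) conserves $\langle\mathcal Lv,v\rangle$, and $\mathcal Av$ is a solution whenever $v$ is. Hence it conserves
$$
\mathcal K(v)=\langle\mathcal L\mathcal Av,\mathcal Av\rangle-\mu^2\langle\mathcal Lv,v\rangle.
$$
This construction is an instance of a definitizing polynomial in a Krein space [18].

Direct substitution shows that $\mathcal B(v,\mathcal Av/\mu)=\mathcal K(v)/\mu^2$. It also shows that $(v,\mathcal Av/\mu)$ is $\mathcal B$-orthogonal to every pair $(W,0)$.

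By Lemmas 2 and 3, no nonzero pair $(W,0)$ with $W\in\mathcal W$ satisfies the $2N$ conditions of Lemma 3. Since $\dim\mathcal W=2N$, for each $v$ there is $W\in\mathcal W$ such that $(v+W,\mathcal Av/\mu)$ does satisfy them. It follows that
$$
\frac{\mathcal K(v)}{\mu^2}\ge\frac{\|v+W\|^2+\mu^{-2}\|\mathcal Av\|^2}{8M^3}+|\langle\mathcal LW,W\rangle|. \tag{19}
$$

Conservation of $\mathcal K$ now gives $\|\mathcal Ae^{t\mathcal A}\|\lesssim1$ for all real $t$, uniformly in $N$. By the spectral mapping theorem, $\lambda e^{t\lambda}$ is bounded in $t$ for every $\lambda$ in the spectrum of $\mathcal A$. Thus $\mathrm{Re}\,\lambda=0$.

Equation (19) and Lemma 2 also give $\mathrm{dist}(v,i\mathbb Ru)^2\le\mathrm{const}\cdot\mathcal K(v)$, with a constant that may depend on the ring. The reverse inequality holds because $\mathcal K$ is bounded and is unchanged by adding multiples of $iu$. This proves linear stability and completes the proof of the Proposition. ∎

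### D. Rings built of unstable solitons

Fix $Q$, and suppose that its linearization has an eigenvalue $\lambda_0$ with $\mathrm{Re}\,\lambda_0>0$. It is isolated, because the linearization is a compact perturbation of $-iH$. Surround it by a small circle in the right half-plane that avoids the spectrum.

Let $\mathcal A^\oplus$ be the direct sum of the linearizations around the fields $e^{i\theta_j}Q_j$. Its resolvent is bounded on the circle, independently of $N$. The isometry $\Xi v=(\xi_jv)_j$ satisfies, by Eqs. (17) and (18),
$$
\alpha\equiv\|\Xi\mathcal A-\mathcal A^\oplus\Xi\|=O(\varepsilon\omega_s)+O_s(\delta^{s/2}).
$$
For small $\alpha$, it follows that $\Xi^*(\mathcal A^\oplus-\lambda)^{-1}\Xi\,(\mathcal A-\lambda)=1+O(\alpha)$ on the circle, with constants now depending on $Q$.

Suppose that $\mathcal A$ has no spectrum on or inside the circle. Then
$$
(\mathcal A-\lambda)^{-1}=\Xi^*(\mathcal A^\oplus-\lambda)^{-1}\Xi+O(\alpha).
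$$
Integration around the circle gives $\|\Xi^*\mathcal P\Xi\|=O(\alpha)$, where $\mathcal P$ is the Riesz projection of $\mathcal A^\oplus$.

Let $v$ be a unit eigenvector for $\lambda_0$ of the soliton at $x_0$. By Eqs. (5) and (9), $1-\xi_0^2\le g_0^{-4s}\,O_s(\delta^s)$. Hence $\|\Xi v-(v,0,\dots,0)\|\to0$ as $\delta\to0$, so $\|\Xi^*\mathcal P\Xi\|\ge1-o(1)$. Taking $s$ and then $\delta$ small gives a contradiction. Therefore $\mathcal A$, which is also a compact perturbation of $-iH$, has an eigenvalue in the right half-plane.

## IV. RINGS WITH ARBITRARY CHARGE IN 2D AND 3D LATTICES

To prove Theorem 1, it remains to fix $Q$ and check (R1)-(R4), with a fixed $M$ and with $\eta\to0$ as $L\to\infty$.

### A. The anisotropic decay of the tails

By Eq. (5), $-\ln g$ is subadditive and comparable to $|n|_1$. Fekete's lemma then provides a norm $\rho$, with the lattice symmetries, such that
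$$
g(n)\le e^{-\rho(n)},\qquad g(n)=e^{-\rho(n)+o(|n|)}. \tag{20}
$$
Sharper asymptotics are known [19], but they are not needed here.

By the Neumann series, $\sum g(n)e^{a\cdot n}$ converges exactly when $2\varepsilon\sum_i(\cosh a_i-1)<1$. Comparison with Eq. (20) identifies this set with the open unit ball of the dual norm. Its boundary is smooth, so $\rho$ is strictly convex.

Two consequences will be used. First, $\rho$ is strictly increasing in the modulus of each coordinate. Together with its linear growth, this gives
$$
\rho(y)\ge\rho(e_1)+c|y|_1\qquad\text{for } y\in\mathbb Z^d,\ |y|_1\ge2. \tag{21}
$$
Second, let $\ell=\rho(x-x')$, and let $z$ be at $\rho$-distance at least $\ell$ from both $x$ and $x'$. Then every point $p$ of the segment $[x,x']$ satisfies
$$
\rho(p-z)>\min\{\rho(p-x),\rho(p-x')\}. \tag{22}
$$
Indeed, if $\rho(p-x)\le\ell/2$, then $\rho(p-z)\ge\ell-\rho(p-x)\ge\rho(p-x)$. Equality would make $p$ the midpoint and, by strict convexity, force $z=x'$, which is impossible.

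### B. Admissible loops, including knotted ones

Let $x_j=Ly_j$. All $J_l$ are equal by symmetry, so $\beta^0_l=2\pi S/N\in[3\pi/5,4\pi/5]$ satisfies (R2). Equations (4), (20) and (21) give, for $m\ge2$,
$$
\gamma_m\le\exp\big[-L\rho(e_1)-cLm^{1/3}\big],\qquad\text{while}\qquad g_{l,l+1}=e^{-L\rho(e_1)+o(L)}.
$$
This proves (R1) and (R3), uniformly in the loop.

For (R4), use the straight segments between consecutive centers. Equation (22), compactness and the linear growth of $\rho$ give
$$
\rho(te_1-y)\ge\min(t,1-t)\,\rho(e_1)+c|y|_1
$$
for $t\in[0,1]$ and $y\in\mathbb Z^d\setminus\{0,e_1\}$. Inserting this in Eq. (20) and summing over $y$ proves (R4), again uniformly.

*Planar loops with $S\ge3$.* Let $N$ be the even number among $3S$ and $3S+1$. Take the rectangle with sides $a=\lfloor N/4\rfloor\ge2$ and $N/2-a\le a+1$. Points on the same side, or on consecutive sides, have $m_{jk}\le|y_j-y_k|_1$. Points on opposite sides have $m_{jk}\le2a+1\le a^3\le|y_j-y_k|_1^3$. The rectangle is therefore admissible.

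*Knotted loops.* Every tame knot type is represented by a self-avoiding polygon in $\mathbb Z^3$, say with $N_0$ bonds. Dilate it by an integer $h$ with $h^2\ge N_0$, and include all lattice points on the dilated bonds, so that $N=hN_0$.

Points on the same dilated bond, or on consecutive ones, have $m_{jk}\le|y_j-y_k|_1$. All other pairs have $|y_j-y_k|_1\ge h$ and $m_{jk}\le hN_0\le h^3$. For every sufficiently large $S$, one can choose $h$ with $5S/2\le hN_0\le10S/3$, which makes the loop admissible.

### C. Planar vortices with $S=2$ and $S=1$

*The hexagon, $S=2$.* Take as centers $L$ times the points
$$
(0,0),\ (2,1),\ (1,3),\ (-1,4),\ (-3,3),\ (-2,1).
$$
All six sides are images of $(2,1)$ under lattice symmetries, so $\beta_l^0=2\pi/3$ satisfies (R2).

Up to these symmetries, the diagonals are $(3,1)$, $(3,2)$, $(3,3)$, $(4,0)$, $(4,1)$ and $(5,2)$. Each dominates $(3,1)$ or $(4,0)$ coordinatewise. Since $(2,1)=\frac58(3,1)+\frac18(1,3)$, we have $\rho(2,1)\le\frac34\rho(3,1)$. Also $\rho(2,1)\le3\rho(e_1)=\frac34\rho(4,0)$.

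Every diagonal is thus strictly $\rho$-longer than a side, which gives (R1) and (R3). Condition (R4) follows from Eqs. (20) and (22), for lattice paths within a bounded distance of the sides.

*The triangle, $S=1$.* Take $x_0=(0,h)$, $x_1=(-L,0)$ and $x_2=(L,0)$, where $h$ is the least nonnegative integer with $J(L,h)\le J(2L,0)$. For large $L$, Eq. (20) gives $h\ge1$.

Since $J$ is comparable to $g$, Eq. (5) and the minimality of $h$ show that $\varkappa=J(L,h)/J(2L,0)$ lies in $[c,1]$, with $c>0$ independent of $L$. Define $\beta=\arccos(-\varkappa/2)$ and
$$
(\beta_0^0,\beta_1^0,\beta_2^0)=(\beta,\ 2\pi-2\beta,\ \beta).
$$
These angles sum to $2\pi$ and stay in a fixed compact subset of $(\pi/2,\pi)$. They satisfy $J(2L,0)\sin(2\pi-2\beta)=J(L,h)\sin\beta$. Thus (R1) and (R2) hold after $M$ is enlarged, and (R3) is vacuous.

By Eq. (20), $h/L$ tends to the positive root of $\rho(1,h_*)=2\rho(e_1)$. The limiting triangle is $\rho$-equilateral, so Eq. (22) gives (R4).

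The Proposition and Section III D now prove Theorem 1. ∎

## V. AN EXPLICIT STABILITY REGION IN 2D AND 3D

### A. The fundamental soliton at $\varepsilon\le1/2$

Let $D=2d+1/\varepsilon$, so that $D\ge D_0\equiv2d+2$. Denote by $A'$ the adjacency operator of $\mathbb Z^d\setminus\{0\}$, and by $\sigma$ the indicator of the $2d$ neighbors of the origin. Look for $Q=\sqrt{\varepsilon b}\,\Phi$, with $\Phi=\mathbf 1_0+\varphi$ and $\varphi(0)=0$. Equation (2) becomes
$$
\varphi=(D-A')^{-1}(\sigma+b\varphi^3),\qquad b=D-\langle\sigma,\varphi\rangle. \tag{23}
$$

Take $\nu=1/4$ for $d=2$ and $\nu=1/5$ for $d=3$. Set $D_1=D-\nu$, $D_3=D-3\nu$ and $\kappa=2d/D^2$, and define
$$
\bar\varphi=(D_1-A')^{-1}\sigma,\qquad Y=\langle\sigma,\bar\varphi\rangle,\qquad X=\langle\bar\varphi,(D_3-A')^{-1}\bar\varphi\rangle.
$$
All these resolvents have nonnegative kernels, because $D_3>2d$. It is shown in Section V B that
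$$
D(1-\kappa)\,(Y/2d)^2\le\nu,\qquad2D(1-\kappa)X<(1+\kappa)^2. \tag{24}
$$

*Existence.* Consider the compact convex set of symmetric $\varphi\in\ell^2$ with $\sigma/D\le\varphi\le\bar\varphi$. By the maximum principle, $\bar\varphi$ attains its maximum, $Y/2d$, at the neighbors of the origin. On this set, $0<b\le D(1-\kappa)$ and $b\varphi^2\le\nu$.

The right-hand side of Eq. (23) therefore lies between $\sigma/D$ and $(D-A')^{-1}(\sigma+\nu\bar\varphi)=\bar\varphi$. Schauder's theorem gives a fixed point. It is positive and smaller than $1$, so $Q$ is a fundamental soliton.

*Strict stability.* Let $w\perp\Phi$ be real, and put $z=w-w(0)\Phi$. Then $z(0)=0$, $\|z\|\ge\|w\|$, and $w(0)=-\langle\varphi,z\rangle/\|\Phi\|^2$. Using $\mathcal L_-\Phi=0$, we find
$$
\varepsilon^{-1}\langle\mathcal L_+w,w\rangle=\langle(D-A'-b\varphi^2)z,z\rangle-2b\sum\Phi^2w^2\ge\langle(D_3-A')z,z\rangle-2b\,w(0)^2.
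$$
By the Cauchy-Schwarz inequality and $0\le\varphi\le\bar\varphi$, we have $\langle\varphi,z\rangle^2\le X\langle(D_3-A')z,z\rangle$. Also $\|\Phi\|^2\ge1+\kappa$. Hence
$$
\varepsilon^{-1}\langle\mathcal L_+w,w\rangle\ge\Big[1-\frac{2D(1-\kappa)X}{(1+\kappa)^2}\Big](D_3-2d)\|w\|^2,
$$
and the coefficient is positive by Eq. (24).

### B. Verification of inequalities (24)

The moment $\mu_k=\langle\sigma,A'^k\sigma\rangle$ counts the walks that first return to the origin at step $k+2$. Odd moments vanish.

The numbers of all closed walks of lengths $2,4,6,8$ are $4,36,400,4900$ in 2D and $6,90,1860,44730$ in 3D. Decomposing them at the first return gives
$$
(\mu_0,\mu_2,\mu_4,\mu_6)=(4,20,176,1876)\ \text{ in 2D},\qquad(6,54,996,22734)\ \text{ in 3D}.
$$
Higher even moments obey $\mu_k\le(2d)^{k-6}\mu_6$, as $\|A'\|\le2d$.

Put $w_*=\mu_6/(2d)^6$ and $w_k=\mu_k-(2d)^kw_*$. For a series $\Psi(t)=\sum a_kt^k$ with $a_k\ge0$, convergent at $t=2d$, it follows that
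$$
\langle\sigma,\Psi(A')\sigma\rangle\le w_0a_0+w_2a_2+w_4a_4+\tfrac12w_*[\Psi(2d)+\Psi(-2d)]. \tag{25}
$$
For $Y$, take $\Psi=(D_1-t)^{-1}$, with $a_k=D_1^{-k-1}$. For $X$, take $\Psi=(D_1-t)^{-2}(D_3-t)^{-1}$, with $a_k=\sum_{i=0}^k(i+1)D_1^{-i-2}D_3^{i-k-1}$.

At $D=D_0$ one obtains the following values. The weights and the four terms of Eq. (25) are rounded upward.

| | 2D | 3D |
|---|---|---|
| $D_1,\ D_3$ | $5.75,\ 5.25$ | $7.8,\ 7.4$ |
| $w_0,w_2,w_4,w_*$ | $3.542,\ 12.672,\ 58.75,\ 0.4581$ | $5.513,\ 36.46,\ 364.5,\ 0.4873$ |
| $Y\le$ | $0.617+0.067+0.010+0.155<0.85$ | $0.707+0.077+0.013+0.154<0.96$ |
| $X\le$ | $0.021+0.015+0.006+0.061=0.103$ | $0.013+0.009+0.004+0.054=0.080$ |
| $D(1-\kappa)$ | $16/3$ | $29/4$ |
| first inequality in (24) | $0.241<1/4$ | $0.186<1/5$ |
| second inequality in (24) | $1.10<(10/9)^2$ | $1.16<(35/32)^2$ |

For $D>D_0$, the series give $Y(D)\le(D_0/D)Y(D_0)$ and $X(D)\le(D_0/D)^3X(D_0)$. The first inequality in (24) persists because $(1-\kappa)/D$ decreases with $D$ for $D^2>6d$. The second persists because $\kappa(1-\kappa)/(1+\kappa)^2$ increases with $\kappa$ for $\kappa<1/3$. This proves Theorem 2. ∎

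### C. Tightly bound vortices

As $\varepsilon\to0$, the solitons constructed above satisfy $\|Q-\mathbf 1_0\|=O(\varepsilon)$. Thus $\mathcal L_+$ and $\mathcal L_-$ converge in norm to multiplication by $1-3\cdot\mathbf 1_0$ and $1-\mathbf 1_0$, and Eq. (6) holds with $F=\{0\}$. Conditions (7) and (8) therefore hold with one value of $M$ for all small $\varepsilon$.

Take $x_j=y_j$ for any admissible loop. By Eqs. (4) and (5),
$$
q/2d\le g_{l,l+1}\le q,\qquad\gamma_m\le q^{\max(2,\,m^{1/3})}\quad(m\ge2).
$$
Hence $\delta=g(e_1)$ is of order $\varepsilon$, while $\sum_{m\ge2}m^2\gamma_m=O(\varepsilon^2)$. Condition (R2) holds as in Section IV B. The paths in (R4) are single bonds, for which Eq. (9) suffices.

All admissible loops are thus $\eta$-rings with $\eta=O(\varepsilon^{1/2})$, and the Proposition proves Theorem 3. ∎

## VI. CONCLUSION

Vorticity does not by itself reduce the range of couplings in which the cubic DNLS lattice supports linearly stable solitons. Wherever the fundamental soliton is strictly stable, it generates stable vortices with all charges, whose norm grows only linearly with the charge. The narrower limits collected in Ref. [1] are properties of particular compact vortex shapes.

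Several matters remain open. Strict stability of the fundamental soliton is proved here for $\varepsilon\le1/2$. Between this value and $\varepsilon\approx1$, the hypothesis of Theorem 1 rests on numerical evidence [1,11]. The constants $L_0$ and $\varepsilon_0$ have not been evaluated. In the knotted states, it is the ring of peaks that forms the knot, and no statement is made about nodal lines.

The stability established here is linear. Modes with negative energy, such as those in Lemma 2, may cause a slow nonlinear instability through emission of radiation [20]. Finding the resulting lifetime is a natural direction for further work, as is an extension to the Salerno and quadratic lattices.
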